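\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kb}{\overline{k}}
\newcommand{\hb}{\overline{h}}
\newcommand{\fb}{\overline{f}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\End}{\mathrm{End}}

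\title{A short proof of the congruence relation for GSpin Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hao Li's theorem that the Frobenius cycle of a GSpin Shimura variety with hyperspecial level at an odd prime is a root of the Hecke polynomial. The proof uses no Rapoport--Zink spaces, no dimension formula and no Serre--Tate coordinates.
\end{abstract}
\maketitle

\section{Introduction}

Consider a Shimura variety with hyperspecial level at a prime $p$. Both the Frobenius and the spherical Hecke algebra at $p$ act on its cohomology. Blasius and Rogawski \cite{BR} defined a polynomial $H(X)$ over the Hecke algebra and conjectured that it annihilates the Frobenius. For modular curves this is the Eichler--Shimura relation.

There is a finer statement about cycles, which goes back to Faltings and Chai \cite{FC}; see also \cite{M,Ko,Li}. In the Hodge type case, let $\sI=p\text{-Isog}$ be the moduli space of $p$-isogenies between points of the integral model. The coefficients of $H$ define cycles on the generic fiber of $\sI$, and by specialization on its special fiber $\sI_k$. The Frobenius isogenies form one more cycle $F$ on $\sI_k$. Cycles are multiplied by composing isogenies.

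\begin{conjecture}
The cycle $H(F)$ on $\sI_k$ is zero.
\end{conjecture}

Faltings and Chai proved this in the Siegel case. Further cases of the congruence relation were treated by Wedhorn \cite{W}, B\"ultel \cite{B}, B\"ultel--Wedhorn \cite{BW} and Koskivirta \cite{Ko}. Our subject is the main theorem of \cite{Li}.

\begin{theorem}[Li]\label{main}
Let $p>2$, and let $V$ be a self-dual quadratic lattice over $\Z_{(p)}$ of signature $(d,2)$, with $d\geq1$. For the Shimura variety of $\GSpin(V)$ with hyperspecial level at $p$ and sufficiently small level away from $p$, one has $H(F)=0$.
\end{theorem}

Li's proof has four large inputs:
\begin{itemize}
\item the ordinary congruence relation, obtained from Serre--Tate theory \cite{M,Hong};
\item Rapoport--Zink spaces of Hodge type and Zhu's formula for their dimension \cite{Zh};
\item the uniformization of the basic locus and the description of its components \cite{HP};
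\item an embedding theorem for the space of isogenies at deep level \cite{Ko}.
\end{itemize}
Lee \cite{Lee} later proved the conjecture for a larger class of groups, using the cohomology of Rapoport--Zink spaces and the work of Xiao and Zhu. Wu \cite{Wu} proved the cohomological relation in Hodge type by means of $p$-adic shtukas and geometric Satake.

We use none of these results. Besides standard facts on abelian schemes, Dieudonn\'e modules and the Satake transform, we quote only the properties of the integral model listed in \S\ref{model} and Oort's theorem on supersingular abelian varieties. The saving comes from never constructing an isogeny out of linear algebra. We use only the easy direction: an isogeny with given source determines a lattice in a quadratic isocrystal, and can be recovered from it. Surjectivity is needed only on non-ordinary cycles of dimension $d$, and there it is forced by dimension. We also do not determine the components of the space of lattices. It is enough that the square of Frobenius preserves each of them, which follows from a short induction.

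Much of the argument has earlier sources. The separation of ordinary from vertical components comes from \cite{FC,B}. Killing the vertical ones with a factor of $H$, by comparing supports and then degrees, is Koskivirta's idea, which Li adapted to GSpin. Our ordinary computation is B\"ultel's, with an arbitrary lift in place of a CM lift; compare the appendix of \cite{Ne}. The lattices and finite quadratic spaces are those of Ogus \cite{Og} and Howard--Pappas \cite{HP}. We prove everything that we need about them.

Section \ref{hecke} factors the Hecke polynomial, and Section \ref{statement} makes the theorem precise. Section \ref{ordinary} treats the ordinary components. Section \ref{lattices} contains the linear algebra. The split case is proved in Section \ref{split} and the non-split case in Section \ref{nonsplit}.

\section{The Hecke polynomial and the group theoretic relation}\label{hecke}

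\subsection{The group}
Let $G=\GSpin(V)$ and $K_p=G(\Z_p)$. Let $C$ be the Clifford algebra of $V_{\Z_p}$, so that $vw+wv=(v,w)$ for $v,w\in V_{\Z_p}$. The group $G$ acts on $C$ by left multiplication, and the kernel of $G\to\SO(V)$ consists of the scalars.

The lattice $V_{\Z_p}$ is the orthogonal sum of one or more hyperbolic planes and an anisotropic lattice of rank at most $2$. The \emph{non-split case} is the one where this rank is $2$. A hyperbolic pair $e,e'$ in the first plane gives the cocharacter
\begin{equation}\label{mu}
\mu(z)=z\,ee'+e'e .
\end{equation}
This is the Hodge cocharacter, normalized as in \cite[\S7.2]{Li} to have spinor norm $z$. Its weights on $V$ are $1,0,\dots,0,-1$. On $C$ it has weight $1$ on $C^1=eC$ and weight $0$ on $e'C$.

Let $P=MU$ be the parabolic subgroup stabilizing $C^1$, with $M$ the centralizer of $\mu$. Its unipotent radical $U$ acts trivially on $C^1$ and on $C/C^1$. Let $T\subset M$ be the maximal torus attached to the above decomposition of $V_{\Z_p}$, and let $\rho_U$ be half the sum of the roots in $U$. Then $\langle\rho_U,\mu\rangle=d/2$.

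\subsection{The Satake transform}
Let $\sH$ be the Hecke algebra of $(G(\Q_p),K_p)$ with rational coefficients. Let $\sH^+$ be the subalgebra of functions supported on $G^+=\{g\in G(\Q_p):gC\subset C\}$. It contains $\langle p\rangle=1_{pK_p}$. Put $K_M=M(\Z_p)$, and for $a\in\sH$ put
\[
a_M(m)=\int_{U(\Q_p)}a(um)\,du\qquad(m\in M(\Q_p)),
\]
where $U(\Z_p)$ has volume one. Write $\sigma$ for the Frobenius. The normalized Satake transforms $\Sat_G$ and $\Sat_M$ are injective homomorphisms into $\mathbb{C}[X_*(T)^\sigma]$. By their definition as integrals, $\Sat_M(a_M)$ is obtained from $\Sat_G(a)$ by the substitution
\begin{equation}\label{twist}
[\lambda]\longmapsto p^{-\langle\rho_U,\lambda\rangle}[\lambda].
\end{equation}

\subsection{The Hecke polynomial}
Let $r$ be the representation of ${}^LG$ with highest weight $\mu$ in which $\sigma$ acts trivially on the highest weight line. The Hecke polynomial $H(X)\in\sH[X]$ is defined by
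\[
\Sat_G(H)(X)=\det\bigl(X-p^{d/2}r(\tau\rtimes\sigma)\bigr),\qquad\tau\in\hat T;
\]
see \cite[\S2]{W}. Only sums of weights of $r$ occur on the right, so $H\in\sH^+[X]$ by the triangularity of $\Sat_G$. Put
\[
Q(X)=1\ \text{ in the split case},\qquad Q(X)=X^2-p^d\langle p\rangle\ \text{ in the non-split case}.
\]

\begin{proposition}\label{factor}
One has $H=QR$, where $R=\sum a_iX^i\in\sH^+[X]$ satisfies
\[
\sum_i 1_{\mu(p)^iK_M}*(a_i)_M=0 .
\]
\end{proposition}

\begin{proof}
In the non-split case the anisotropic plane becomes hyperbolic over $\Q_{p^2}$, and $\sigma$ exchanges its two isotropic lines. Formula \eqref{mu} then gives two weights $\lambda,\sigma\lambda$ of $r$ whose sum is the scalar cocharacter. Since $r(\sigma)^2=1$, their weight lines contribute the factor $X^2-p^d[\lambda+\sigma\lambda]=\Sat_G(Q)$ to the determinant. As $Q$ is monic, it divides $H$ in $\sH^+[X]$.

In both cases the highest weight line contributes the factor $X-p^{d/2}[\mu]$ to $\Sat_G(R)$. The substitution \eqref{twist} takes $p^{d/2}[\mu]$ to $[\mu]$. This equals $\Sat_M(1_{\mu(p)K_M})$, because $\mu$ is central in $M$.
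\end{proof}

\section{Statement of the congruence relation}\label{statement}

\subsection{The integral model}\label{model}
Put $k=\mathbb{F}_p$ and $W=W(\kb)$. Let $\sS$ be the integral canonical model of level $K_pK^p$, and put $S=\sS_{\kb}$. The scheme $\sS$ is smooth of relative dimension $d$ over $\Z_{(p)}$. It has a finite map to a Siegel moduli scheme, which is a closed immersion on the generic fiber. Let $A\to\sS$ be the resulting abelian scheme, taken up to prime-to-$p$ isogeny. The tensors on $C$ that define $G$ have \'etale and crystalline realizations on $A$. We use the following facts from the construction of $\sS$; see \cite{Ki1}, \cite[\S\S1.3--1.4]{Ki2} and \cite[\S4]{MP}.

\begin{enumerate}[(K1)]
\item Let $\D$ be the contravariant Dieudonn\'e crystal of $A$. One of the tensors is a projector onto a subcrystal $\LL\subset\End(\D)$. For $x\in S(\kb)$ there is a tensor-preserving isomorphism $\D_x\cong C_W^\vee$. It identifies $\LL_x$ with $V_W$, and the Frobenius with $b\sigma$ for some $b\in G(W)\mu(p)^{-1}G(W)$.
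\item The $p$-adic comparison isomorphism matches the \'etale and crystalline tensors. In particular, for $\tilde x\in\sS(W)$, the Hodge--Tate subspace $\mathrm{Lie}(A_{\tilde x})\otimes\mathbb{C}_p(1)$ of $T_pA_{\tilde x}\otimes\mathbb{C}_p\cong C\otimes\mathbb{C}_p$ is a $G(\mathbb{C}_p)$-translate of $C^1\otimes\mathbb{C}_p$.
\item Two points of $S(\kb)$ with the same image in the Siegel scheme and the same crystalline tensors are equal \cite[Corollary 1.3.11]{Ki2}.
\item For the isotropic line $\ell=\mathrm{Fil}^1\LL_{dR}$, the Kodaira--Spencer map $T_S\to\mathrm{Hom}(\ell,\ell^\perp/\ell)$ is an isomorphism.
\end{enumerate}

\subsection{The moduli space of $p$-isogenies}\label{isog}
For $c\geq0$, let $\sI^{(c)}$ classify pairs of points $x,y$ of $\sS$ together with an isogeny $f:A_x\to A_y$ that multiplies the polarization by $p^c$ and preserves the level structure and the tensors. Write $s(f)=x$ and $t(f)=y$, and put $\sI=\coprod_c\sI^{(c)}$.

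The conditions on $f$ are open and closed. For crystalline tensors this follows from \cite[Lemma 5.10]{MP}, and (K2) links the two characteristics. So $\sI^{(c)}$ is open and closed in the pullback to $\sS\times\sS$ of its Siegel analogue \cite[Chapter VII]{FC}. Hence $s:\sI^{(c)}\to\sS$ is proper and $(s,t):\sI^{(c)}\to\sS\times\sS$ is finite.

\begin{lemma}\label{kernel}
A point of $\sI(\kb)$ is determined by its source and its kernel.
\end{lemma}

\begin{proof}
If $f$ and $f'$ have the same source and kernel, then $f'f^{-1}$ is an isomorphism respecting all the structures. By (K3) the targets are equal. As the Siegel moduli problem is rigid, $f'f^{-1}=1$.
\end{proof}

The generic fiber $\sI_\Q$ is the disjoint union of the usual Hecke correspondences, and is \'etale over $\sS_\Q$. At a geometric point $x$ of $\sS_\Q$, fix a tensor-preserving isomorphism $T_pA_x\cong C$. Then $s^{-1}(x)$ consists of the isogenies $f_g$ with kernel $g^{-1}C/C$, for $g\in K_p\backslash G^+$. For $a\in\sH^+$, let $h(a)$ be the cycle on $\sI_\Q$ that has multiplicity $a(g)$ at $f_g$. Let $\hb(a)$ be its specialization, a $d$-cycle on $\sI_k$.

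\subsection{Frobenius and multiplication by $p$}
Following an isogeny by the relative Frobenius, or by multiplication by $p$, gives commuting morphisms
\[
\phi:\sI_k^{(c)}\to\sI_k^{(c+1)},\qquad [p]:\sI^{(c)}\to\sI^{(c+2)} .
\]
Both preserve the source, so they are proper. On targets,
\begin{equation}\label{targets}
t\circ\phi=\Fr\circ t,\qquad t\circ[p]=\pi\circ t,
\end{equation}
where $\Fr$ is the Frobenius endomorphism of $\sS_k$ and $\pi$ is the automorphism of $\sS$ that multiplies the level structure by $p$. We keep the same names after base change to $\kb$.

The cycle $F$ is the image of the section of $s$ given by the relative Frobenius. So $Z\cdot F=\phi_*Z$ for any cycle $Z$, and the value at $F$ of a polynomial $\sum b_iX^i\in\sH^+[X]$ is the $d$-cycle $\sum\phi^i_*\hb(b_i)$. Theorem \ref{main} says that this cycle vanishes for the polynomial $H$. It suffices to check this over $\kb$.

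Since $[p]f_g=f_{pg}$ and specialization commutes with proper pushforward, $\hb(\langle p\rangle*a)=[p]_*\hb(a)$. Therefore
\begin{equation}\label{HF}
H(F)=\begin{cases}R(F)&\text{in the split case},\\ (\phi_*^2-p^d[p]_*)\,R(F)&\text{in the non-split case}.\end{cases}
\end{equation}

\begin{remark}
Writing $F$ on the left gives the same cycle. Indeed, for a prime $d$-cycle $Z$ over $k$, the scheme $F\times_{t,s}Z$ is irreducible and finite flat of degree $p^d$ over $Z$. The Frobenius of $Z$ also has degree $p^d$ and factors through this scheme, so $[Z]$ pushes forward to its fundamental cycle. As isogenies commute with the relative Frobenius, $F\cdot Z=\phi_*Z$.
\end{remark}

\section{The ordinary components}\label{ordinary}

The first lemma is a special case of a theorem of Wortmann \cite{Wo}. The argument is the one familiar from K3 surfaces \cite{Og2}.

\begin{lemma}\label{dense}
The abelian scheme $A$ is ordinary over a dense open subset of $S$.
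\end{lemma}

\begin{proof}
At each point, the Hodge and conjugate filtrations of $H^1_{dR}$ are the kernel and the image of Frobenius modulo $p$. By (K1) each is the kernel of a unique isotropic line in $\LL_{dR}$. These lines form subbundles $\ell$ and $\ell'$, and $\ell'$ is horizontal because the conjugate filtration is. Where $(\ell,\ell')\neq0$, the relation $vw+wv=(v,w)$ shows that the two filtrations are transversal, so $A$ is ordinary.

Suppose that $(\ell,\ell')=0$ on a component of $S$. Differentiating and using (K4) gives $(\ell^\perp,\ell')=0$. Then $\ell=\ell'$ is horizontal, which contradicts (K4) since $d\geq1$.
\end{proof}

Call an irreducible closed subset $Z\subset\sI_{\kb}$ of dimension $d$ \emph{vertical} if $\dim s(Z)<d$.

\begin{proposition}\label{ord}
Every component of the cycle $R(F)$ is vertical.
\end{proposition}

\begin{proof}
Let $Z$ be a $d$-cycle on $\sI_{\kb}$. Over a dense open subset of $S$ its components are finite flat and disjoint, and only the vertical ones disappear. For $x$ in this subset, let $Z_x$ be the fiber of $Z$, a zero-cycle. It suffices to show that $R(F)_x=0$ for general $x\in S(\kb)$. Note that $(\phi_*Z)_x=\phi_*(Z_x)$ for general $x$.

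The local rings of $\sS$ at the generic points of $\sS_k$ are discrete valuation rings. Hence the closure of a component of $\sI_\Q$ is finite flat over a neighborhood of these points. So for a given $a\in\sH^+$, a general $x$, and any lift $\tilde x\in\sS(W)$ of $x$,
\begin{equation}\label{fiber}
\hb(a)_x=\sum_{g\in K_p\backslash G^+}a(g)\,[\fb_g],
\end{equation}
where $\fb_g$ is the reduction of the isogeny $f_g$ with source $\tilde x$.

By Lemma \ref{dense} we may take $x$ ordinary. The Tate module of the multiplicative part of $A_{\tilde x}[p^\infty]$ then spans the Hodge--Tate subspace. By (K2) it defines a point of $(G/P)(\Q_p)$. Since $K_p$ is transitive on this set, we can choose the isomorphism $T_pA_{\tilde x}\cong C$ so that this Tate module is $C^1$.

The connected part and the \'etale quotient of $\ker f_g$ are determined by the lattices that $g^{-1}C$ induces in $C^1[1/p]$ and $(C/C^1)[1/p]$. Over $\kb$ the kernel is the product of these two parts. By Lemma \ref{kernel}, the two lattices determine $\fb_g$. They are the same for $g=um\in G^+$ as for $g=m$, where $u\in U(\Q_p)$ and $m\in M(\Q_p)$. The kernel of Frobenius on an ordinary abelian variety is the $p$-torsion of the multiplicative part, so $\phi$ multiplies the first lattice by $p^{-1}$ and fixes the second. Thus
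\[
\fb_{um}=\fb_m,\qquad\phi(\fb_m)=\fb_{\mu(p)m}.
\]
By the Iwasawa decomposition, \eqref{fiber} becomes $\hb(a)_x=\sum_m a_M(m)[\fb_m]$, with $m$ running over $K_M\backslash(M(\Q_p)\cap G^+)$. Hence
\[
R(F)_x=\sum_m\Bigl(\sum_i1_{\mu(p)^iK_M}*(a_i)_M\Bigr)(m)\,[\fb_m],
\]
which is zero by Proposition \ref{factor}.
\end{proof}

\section{The isocrystals and their lattices}\label{lattices}

\subsection{The lattice of an isogeny}
Fix $x\in S(\kb)$. Let $I_x^c$ be the fiber of $s:\sI^{(c)}\to\sS$ at $x$, a proper $\kb$-scheme. Put $N=\LL_x[1/p]$, and let $\Phi$ act on $N$ through conjugation by the Frobenius of $\D_x$. By (K1), $\Phi$ is $\sigma$ followed by an element of $\SO(V)(W[1/p])$. In particular it preserves the volumes of lattices.

All slopes of $N$ are zero exactly when the Newton cocharacter of $b$ is scalar, that is, when $A_x$ is supersingular. Call a $W$-lattice $L\subset N$ \emph{special} if $L=L^\vee$ and $L\cap\Phi L$ has colength one in $L$, and hence in $\Phi L$. Call a lattice $\Lambda$ \emph{invariant} if $\Phi\Lambda=\Lambda$. In an isocrystal of slope zero, invariant lattices correspond to $\Z_p$-lattices in the space of $\Phi$-fixed vectors. So only finitely many of them lie between two given lattices.

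For $f\in I_x^c(\kb)$ put $L_f=f^*\LL_{t(f)}\subset N$. This lattice is special, by (K1) at $t(f)$.

\begin{lemma}\label{inj}
The map $f\mapsto L_f$ is injective on $I_x^c(\kb)$, and
\[
p^c\LL_x\subset L_f\subset p^{-c}\LL_x,\qquad L_{[p]f}=L_f,\qquad L_{\phi f}=\Phi L_f .
\]
\end{lemma}

\begin{proof}
Put $D_f=f^*\D_{t(f)}$. Then $p^c\D_x\subset D_f\subset\D_x$ and $L_f=N\cap\End(D_f)$. Moreover $D_{[p]f}=pD_f$, and $D_{\phi f}$ is the image of $D_f$ under Frobenius. This gives the displayed relations.

Since $f$ preserves the tensors, $D_f=g\D_x$ and $L_f=g\LL_x$ for some $g\in G(W[1/p])$. The stabilizer of $V_W$ in this group is $p^\Z G(W)$. So $L_f$ determines $D_f$ up to a power of $p$, and $c$ fixes that power. Finally $D_f$ determines $\ker f$, and Lemma \ref{kernel} applies.
\end{proof}

\subsection{Nonzero slopes}
The splitting in the next proof is a case of Katz's Newton--Hodge decomposition \cite{Ka}.

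\begin{lemma}\label{finite}
If $N$ has a nonzero slope, only finitely many special lattices lie between two given lattices.
\end{lemma}

\begin{proof}
Write $N=N_-\oplus N_0\oplus N_+$ according to the sign of the slope. The form puts $N_+$ and $N_-$ in duality, so $N_+\neq0$. Let $L$ be special and put $L_*=L\cap N_*$.

The colengths of $L_+\cap\Phi L_+$ in $L_+$ and in $\Phi L_+$ are at most one. Their difference is the sum of the slopes of $N_+$, which is positive. So $\Phi L_+\subset L_+$ with colength one. Thus $L_+\not\subset\Phi L$, and therefore
\begin{equation}\label{incl}
L\subset L_++\Phi L .
\end{equation}
Iteration gives $L\subset L_++\Phi^jL$ for all $j\geq1$. Since $\Phi^j\to0$ on $N_+$, the projection to $N_+$ preserves $L$. So does its adjoint, the projection to $N_-$. Hence $L=L_-\oplus L_0\oplus L_+$, with $L_-$ dual to $L_+$. Projecting \eqref{incl} to $N_0$ gives $L_0\subset\Phi L_0$. So $L_0$ is invariant, and has finitely many possibilities.

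It remains to see that $L_+$ is unique up to a power of $\Phi$. Let $L'$ be another special lattice, and take the least $j\in\Z$ with $\Phi^jL'_+\subset L_+$. Then $\Phi^jL'_+\not\subset\Phi L_+$, so $L_+=\Phi^jL'_++\Phi L_+$. Iteration gives $L_+=\Phi^jL'_+$.
\end{proof}

\subsection{Slope zero}
The following lemma goes back to \cite{Og}. The chain argument is that of \cite{RTW,HP}.

\begin{lemma}\label{vertex}
If all slopes of $N$ are zero, every special lattice $L$ lies in an invariant lattice $\Lambda$ with $p\Lambda\subset\Lambda^\vee\subset L\subset\Lambda$.
\end{lemma}

\begin{proof}
Put $L_i=L+\Phi L+\dots+\Phi^iL$. Each step of this chain has length at most one, and the chain is bounded because the slopes are zero. Let $j\geq1$ be the first index with $L_j=L_{j+1}$. Then $\Lambda=L_j$ is invariant and $p\Lambda\subset L_{j-1}$.

For $0<i<j$, the lattices $L_i$ and $\Phi L_i$ are distinct, and both contain $\Phi L_{i-1}$ with colength one. So their intersection is $\Phi L_{i-1}$. An invariant lattice contained in $L_i$ is therefore contained in $L_{i-1}$. It follows that $p\Lambda\subset L$, and so $p\Lambda\subset\bigcap_{i\geq0}\Phi^iL=\Lambda^\vee$.
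\end{proof}

For such a $\Lambda$, the form $p(\ ,\ )$ makes $\Omega=\Lambda/\Lambda^\vee$ a nondegenerate quadratic space over $\kb$, and $\Phi$ gives it an $\mathbb{F}_p$-structure. Its dimension is an even number $2n\leq d+2$. Let $\OGr(\Omega)$ be the variety of Lagrangians $J=J^\perp$ in $\Omega$. It has two components, and $J,J'$ lie in the same one exactly when $\dim J/(J\cap J')$ is even. Every special lattice $L\subset\Lambda$ contains $\Lambda^\vee$, and $L/\Lambda^\vee$ is a point of
\[
X_\Omega=\{J\in\OGr(\Omega):\dim J/(J\cap\Phi J)=1\}.
\]
We use this notation for any nondegenerate quadratic space of dimension $2n\geq2$ defined over $\mathbb{F}_p$.

\begin{lemma}\label{smooth}
If $X_\Omega$ is not empty, it is smooth and projective of pure dimension $n-1$.
\end{lemma}

\begin{proof}
The pairs $(J,J')$ with $\dim J/(J\cap J')=1$ form a closed subvariety of $\OGr(\Omega)^2$. A hyperplane of $J'$ lies in exactly one other Lagrangian, so this subvariety is a $\mathbb{P}^{n-1}$-bundle over the second factor. Since $\Phi$ has zero differential, its graph meets the bundle transversally. The intersection is $X_\Omega$.
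\end{proof}

\section{The congruence relation when $\SO(V)$ is split at $p$}\label{split}

The three propositions of this section hold in both cases.

\begin{proposition}\label{fibers}
Let $Y\subset I_x^c$ be closed, irreducible and of positive dimension. Then $x$ is supersingular and $\dim Y\leq d/2$. If $\dim Y=d/2$, we are in the non-split case, and for some $\Lambda$ the map $f\mapsto L_f/\Lambda^\vee$ takes $Y(\kb)$ onto a connected component of $X_\Omega$.
\end{proposition}

\begin{proof}
By Lemmas \ref{inj} and \ref{finite}, $x$ is supersingular. All the $L_f$ lie in one invariant lattice. So Lemma \ref{vertex} produces only finitely many $\Lambda$ as $f$ varies.

Let $\operatorname{Spec}B$ be an affine open subset of the perfection of $Y$. Evaluate $t^*\LL$ on $W(B)$ and apply the universal isogeny. This gives finitely many elements $v_j\in N\otimes_WW(B)$ whose values at each point $f$ span $L_f$. The condition $L_f\subset\Lambda$ is the vanishing of some Witt coordinates of the $v_j$, so it is closed. As $Y$ is irreducible, one $\Lambda$ contains every $L_f$. The images of the $v_j$ in $\Omega\otimes B$ span a space of constant dimension $n$. Hence $f\mapsto L_f/\Lambda^\vee$ is a morphism from the perfection of $Y$ to $X_\Omega$. It is injective on points and $Y$ is proper, so its image is closed of dimension $\dim Y$. By Lemma \ref{smooth},
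\[
\dim Y\leq n-1\leq d/2 .
\]

Suppose that $\dim Y=d/2$. Then the image is a connected component of $X_\Omega$, and $\Omega=\Lambda/p\Lambda$. Since $X_\Omega$ is not empty, $\Phi$ exchanges the two components of $\OGr(\Omega)$. So the signed discriminant of $\Omega^\Phi$ is not a square. The same then holds for $N^\Phi$, because scaling by $p$ does not change the discriminant in even dimension. Finally $N^\Phi$ and $V_{\Q_p}$ have the same discriminant, as $\Phi$ and $\sigma$ agree on the top exterior power. Thus $V_{\Q_p}$ is not split.
\end{proof}

\begin{proposition}\label{ss}
An irreducible closed subset $Y\subset S$ of supersingular points has dimension at most $d/2$.
\end{proposition}

\begin{proof}
Over an algebraically closed field, an abelian variety with all slopes $1/2$ is isogenous to a power of a supersingular elliptic curve \cite[Theorem 4.2]{Oo}. Such a curve is defined over $\kb$. Apply this at the geometric generic point of $Y$ and spread out. We get a smooth connected variety $Y'$ and a dominant map $y:Y'\to Y$ such that $y^*A$ is isogenous to a constant abelian scheme.

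Choose $y_0\in Y'(\kb)$, with image $x$. There is then an isogeny $f:A_x\times Y'\to y^*A$ whose fiber at $y_0$ is multiplication by some $p^j$. The triple $(x,\pi^jy,f)$ satisfies the conditions of \S\ref{isog} at $y_0$, and hence on all of $Y'$. So $t(I_x^{2j})$ contains a dense subset of $\pi^jY$. Now apply Proposition \ref{fibers}.
\end{proof}

\begin{proposition}\label{vertical}
Let $Z$ be vertical. Then we are in the non-split case, $\dim s(Z)=\dim t(Z)=d/2$, and $(s,t)(Z)=s(Z)\times t(Z)$. All fibers of $Z\to s(Z)$ have pure dimension $d/2$.
\end{proposition}

\begin{proof}
Every component of a fiber of $Z\to s(Z)$ has dimension at least $d-\dim s(Z)>0$. By Proposition \ref{fibers}, $s(Z)$ is supersingular, and hence so is $t(Z)$. By Proposition \ref{ss} both have dimension at most $d/2$. As $Z\to s(Z)\times t(Z)$ is finite, both have dimension exactly $d/2$ and this map is onto. The components of the fibers now have dimension at least $d/2$, and Proposition \ref{fibers} gives the rest.
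\end{proof}

\begin{theorem}\label{thmsplit}
In the split case, $H(F)=0$.
\end{theorem}

\begin{proof}
Here $H(F)=R(F)$. Its components are vertical by Proposition \ref{ord}, and there are none by Proposition \ref{vertical}.
\end{proof}

\section{The congruence relation when $\SO(V)$ is not split at $p$}\label{nonsplit}

\subsection{Comparison of supports}
The next lemma replaces the determination of the components of $X_\Omega$ in \cite{Og,HP}. Its proof uses the affineness of the open stratum, familiar from Coxeter varieties \cite{Lu}.

\begin{lemma}\label{stable}
Every connected component $Y$ of $X_\Omega$ satisfies $\Phi^2Y=Y$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ there are only two Lagrangians, so $\Phi^2$ fixes both. Let $n>1$.

Suppose that some $J\in Y$ contains a nonzero vector $v=\Phi v$. The points of $X_\Omega$ that contain $v$ form a copy of $X_{v^\perp/v}$. Its component through $J$ lies in $Y$, and is preserved by $\Phi^2$ by induction. So the component $\Phi^2Y$ meets $Y$, and equals it.

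Otherwise no $J\in Y$ contains a nonzero $\Phi$-stable subspace. We show that this is impossible. Put $J_i=J\cap\Phi J\cap\dots\cap\Phi^iJ$. Then $J_{i+1}=J_i\cap\Phi J_i$ has codimension at most one in $J_i$, and differs from $J_i$ unless $J_i=0$. So $J_{n-1}$ is a line $\kb w$, and $J_n=0$. The vectors $w,\Phi^{-1}w,\dots,\Phi^{1-n}w$ lie in $J$. They form a basis, since a dependence among them would make their span $\Phi$-stable.

The vector $\Phi^{-n}w$ is not in $J=J^\perp$. It is orthogonal to $\Phi^{-1}w,\dots,\Phi^{1-n}w$, because all these vectors lie in $\Phi^{-1}J$. Hence $(w,\Phi^{-n}w)\neq0$, that is, $(\Phi^nw,w)\neq0$. So the morphism $J\mapsto J_{n-1}$ maps $Y$ into the complement of a hypersurface in $\mathbb{P}(\Omega)$, which is affine. It is injective because $w$ determines $J$. This contradicts Lemma \ref{smooth}, by which $Y$ is projective of dimension $n-1>0$.
\end{proof}

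\begin{proposition}\label{support}
If $Z$ is vertical, then $\phi^2(Z)=[p](Z)$ as sets.
\end{proposition}

\begin{proof}
Let $Y\subset I_x^c$ be a component of a fiber of $Z\to s(Z)$. It has dimension $d/2$ by Proposition \ref{vertical}. By Proposition \ref{fibers} and Lemma \ref{stable}, $\Phi^2$ permutes the lattices $L_f$ with $f\in Y(\kb)$. By Lemma \ref{inj}, the subsets $\phi^2(Y)$ and $[p](Y)$ of $I_x^{c+2}$ give the same lattices, and so are equal. Take the union over all $Y$.
\end{proof}

\subsection{Comparison of multiplicities}

\begin{theorem}\label{thmnonsplit}
In the non-split case, $H(F)=0$.
\end{theorem}

\begin{proof}
By \eqref{HF} and Proposition \ref{ord}, it suffices to show that $\phi^2_*[Z]=p^d[p]_*[Z]$ for vertical $Z$. By Proposition \ref{support}, both sides are multiples of one prime cycle $[Z']$. Since $(s,t)$ is finite, we may compare them after pushing forward to $S\times S$.

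By Proposition \ref{vertical}, $(s,t)_*[Z]$ is a multiple of $[s(Z)]\times[t(Z)]$. By \eqref{targets}, it remains to see that $\Fr^2_*[t(Z)]=p^d\pi_*[t(Z)]$. Both $\Fr^2$ and $\pi$ map $t(Z)$ onto $t(Z')$. The first has degree $p^{2\dim t(Z)}=p^d$, and the second is an isomorphism.
\end{proof}

Theorems \ref{thmsplit} and \ref{thmnonsplit} together prove Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BR} D. Blasius and J. Rogawski, \emph{Zeta functions of Shimura varieties}, in Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994.

\bibitem{B} O. B\"ultel, \emph{The congruence relation in the non-PEL case}, J. Reine Angew. Math. 544 (2002).

\bibitem{BW} O. B\"ultel and T. Wedhorn, \emph{Congruence relations for Shimura varieties associated to some unitary groups}, J. Inst. Math. Jussieu 5 (2006).

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

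\bibitem{Hong} S. Hong, \emph{On the Hodge--Newton filtration for $p$-divisible groups of Hodge type}, arXiv:1606.06398.

\bibitem{HP} B. Howard and G. Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. 153 (2017).

\bibitem{Ka} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem{Ki1} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Ki2} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).

\bibitem{Ko} J.-S. Koskivirta, \emph{Congruence relations for Shimura varieties associated with $GU(n-1,1)$}, Canad. J. Math. 66 (2014).

\bibitem{Lee} S. Y. Lee, \emph{Eichler--Shimura relations for Shimura varieties of Hodge type}, arXiv:2006.11745.

\bibitem{Li} H. Li, \emph{Congruence relations of GSpin Shimura varieties}, arXiv:1812.11261.

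\bibitem{Lu} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).

\bibitem{MP} K. Madapusi Pera, \emph{Integral canonical models for spin Shimura varieties}, Compos. Math. 152 (2016).

\bibitem{M} B. Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem{Ne} J. Nekov\'a\v{r}, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem{Og} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).

\bibitem{Og2} A. Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, in Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.

\bibitem{Oo} F. Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. 24 (1974).

\bibitem{RTW} M. Rapoport, U. Terstiege and S. Wilson, \emph{The supersingular locus of the Shimura variety for $GU(1,n-1)$ over a ramified prime}, Math. Z. 276 (2014).

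\bibitem{W} T. Wedhorn, \emph{Congruence relations on some Shimura varieties}, J. Reine Angew. Math. 524 (2000).

\bibitem{Wo} D. Wortmann, \emph{The $\mu$-ordinary locus for Shimura varieties of Hodge type}, arXiv:1310.6444.

\bibitem{Wu} Z. Wu, \emph{$S=T$ for Shimura varieties and moduli spaces of $p$-adic shtukas}, arXiv:2110.10350.

\bibitem{Zh} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
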